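# Atomic losses in the attractive one dimensional Bose gas: exact rates for all string densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The attractive Lieb-Liniger gas has bound states of every size, and its stationary states are labelled by one rapidity distribution for each size. We compute the rate of change of all these distributions under local $K$-body losses, for arbitrary $K$ and at any attractive coupling. The computation rests on an exact finite volume formula for products of transfer matrices in the state left by a loss event. We take the thermodynamic limit within the string hypothesis, for states with bounded string lengths and rapidly decaying distributions. Each rate becomes a finite sum of multiple integrals with regular kernels. We factorize the simplest case, and we correct a coefficient in the known formula for the energy loss.

## I. Introduction

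An isolated integrable system relaxes to a Generalized Gibbs Ensemble (GGE), which is fixed by the distributions of the Bethe roots. Under a weak coupling to an environment the system stays close to a GGE, while these distributions drift slowly [1]. The central problem is to find the rate of the drift.

For the one dimensional Bose gas the main perturbation is the loss of atoms. Bouchoule, Doyon and Dubail [2] wrote the rate as a sum over form factors. They evaluated it numerically at finite repulsion, and analytically for the ideal and the hard core gas. The algebraic tails produced by losses were found in [3]. Hutsalyuk and Pozsgay [4] computed one moment of the distribution exactly, namely the energy, for $K$-body losses at any repulsion. They asked whether the full distribution could be reached. They also proposed the attractive gas as an open case, expecting that its transfer matrices have an asymptotic inverse.

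The attractive gas contains bound states, the Bethe strings. They appear after quenches [5], they enter the hydrodynamic description [6], and they have been observed [7]. A loss event can shorten a string, break it, or create a new one, and the energy says little about these processes. Strings also make finite volume formulas singular, which obstructs the thermodynamic limit [5]. In the XXZ chain, correlators for arbitrary string distributions were derived for neighbouring sites and conjectured at larger distances [8]. We know of no analytic result for the loss rates of the string densities.

In this work we compute these rates for every string length and every $K$, following the strategy proposed in [4]. The main result consists of equations (13), (25) and (30).

Section II introduces the model and a complete set of charges. In Section III we evaluate products of transfer matrices after a loss event. Section IV extracts the loss amplitudes of the charges. Section V contains the thermodynamic limit, a factorized example and checks against elementary wave functions. We discuss the results in Section VI. Four Appendices contain the technical steps.

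## II. Atomic losses and the string-charge relations

### A. The model

The Hamiltonian on a ring of length $L$ is

$$H=\int_0^L dx\,\big[\partial_x\Psi^\dagger\partial_x\Psi+c\,\Psi^{\dagger2}\Psi^2\big].\tag{1}$$

Losses are described by a Lindblad equation with jump operators $\Psi^K(x)$ and rate constant $G$. In an eigenstate, a conserved charge $X$ changes at the rate [2,4]

$$\frac{d}{dt}\frac{\langle X\rangle}{L}=G\,\langle\Psi^{\dagger K}[X,\Psi^K]\rangle.\tag{2}$$

Fields without an argument are taken at $x=0$. We write $g_K=\langle\Psi^{\dagger K}\Psi^K\rangle$.

We use the scaled rapidity $z=\lambda/(ic)$ and the functions

$$f(z,w)=\frac{z-w+1}{z-w},\qquad a(z)=e^{cLz/2},\qquad d(z)=e^{-cLz/2}.\tag{3}$$

A bar denotes a set, and $\bar w_j=\bar w\setminus w_j$. A function of one variable, the function $f$, or a transfer matrix evaluated on a set means the product over its elements. We also write $z_{jk}=z_j-z_k$ and $\Delta(\bar w)=\prod_{j<k}(w_k-w_j)$.

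The Bethe vector $|\bar w\rangle$ has, for $0<x_1<x_2<\dots<L$, the wave function

$$\sum_{P}\prod_{j<k}f(w_{Pj},w_{Pk})\prod_j a(w_{Pj})\,e^{-cw_{Pj}x_j}.\tag{4}$$

The transfer matrices $t(\xi)$ commute, and for arbitrary $\bar w$ they act as [9]

$$t(\xi)|\bar w\rangle=\big[a(\xi)f(\xi,\bar w)+d(\xi)f(\bar w,\xi)\big]|\bar w\rangle+\sum_j\frac{a(w_j)f(w_j,\bar w_j)-d(w_j)f(\bar w_j,w_j)}{w_j-\xi}\,|\xi,\bar w_j\rangle.\tag{5}$$

From now on $\bar z$ is a solution of the Bethe equations $a(z_j)f(z_j,\bar z_j)=d(z_j)f(\bar z_j,z_j)$, with $N$ roots. With $Q(\xi)=\prod_j(\xi-z_j)$, the eigenvalue of $t(\xi)$ is $\Lambda_++\Lambda_-$, where

$$\Lambda_+(\xi)=a(\xi)\frac{Q(\xi+1)}{Q(\xi)},\qquad \Lambda_-(\xi)=d(\xi)\frac{Q(\xi-1)}{Q(\xi)}.\tag{6}$$

### B. Strings

For $c<0$ the roots form $n$-strings

$$z_{n,b}(\lambda)=\frac{\lambda}{ic}+b-\frac{n+1}{2},\qquad b=1,\dots,n,$$

with real centres $\lambda$. The densities of strings $\rho_n$, of holes $\rho_n^h$, and their sum $\rho_n^t$ obey [5]

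$$\rho_n^t=\frac{n}{2\pi}-\sum_{n'}T_{nn'}*\rho_{n'}.\tag{7}$$

Here $*$ denotes convolution, and

$$T_{nn'}=(1-\delta_{nn'})\kappa_{|n-n'|}+2\kappa_{|n-n'|+2}+\dots+2\kappa_{n+n'-2}+\kappa_{n+n'},\qquad \kappa_n(\lambda)=\frac1{2\pi}\frac{n|c|}{\lambda^2+n^2c^2/4}.$$

The filling fractions are $\vartheta_n=\rho_n/\rho_n^t$.

Our statements about the thermodynamic limit (TDL) rest on two assumptions:

1. The string hypothesis holds, so the deviations from ideal strings are exponentially small in $L$.
2. The initial state contains strings up to some arbitrary finite length, and its densities decay faster than any power of $\lambda$.

The rates are obtained for all $n$, including lengths absent from the initial state. The finite volume formulas need neither assumption.

### C. The asymptotic inverse

The fused transfer matrices are defined by $t_0=1$, $t_1=t$ and

$$t_{m+1}(u)=t_m(u)\,t(u+m)-a(u+m-1)\,d(u+m)\,t_{m-1}(u).\tag{8}$$

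Since $\Lambda_+(\xi)\Lambda_-(\xi+1)=a(\xi)d(\xi+1)$, the eigenvalue of $t_m(u)$ is

$$\sum_{l=0}^m\ \prod_{b=0}^{l-1}\Lambda_-(u+b)\prod_{b=l}^{m-1}\Lambda_+(u+b).\tag{9}$$

Throughout the paper we set

$$u=\zeta-\frac m2,\qquad v=\zeta+\frac m2,\qquad 0<|\mathrm{Re}\,\zeta|<\frac12 .$$

Appendix A shows that for $c<0$ the term $l=0$ dominates $t_m(u)$, and the term $l=m$ dominates $t_m(u+1)$. The other terms are exponentially smaller. The operators

$$\tau_m(\zeta)=\frac{t_m(u)}{\prod_{b=0}^{m-1}a(u+b)},\qquad \bar\tau_m(\zeta)=\frac{t_m(u+1)}{\prod_{b=1}^{m}d(u+b)}\tag{10}$$

therefore have the asymptotic eigenvalues $Q(v)/Q(u)$ and $Q(u)/Q(v)$. This is the inverse anticipated in [4].

As in the Heisenberg chain [10,11], we define the charges

$$X_m(\zeta)=\partial_\epsilon\big[\tau_m(\zeta)\bar\tau_m(\zeta+\epsilon)\big]_{\epsilon=0}.\tag{11}$$

Their asymptotic eigenvalue is $\sum_j\chi_m(z_j)$, with $\chi_m(z)=\frac1{u-z}-\frac1{v-z}$. Summing over the members of each string gives, for $\zeta=\lambda/(ic)$,

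$$\frac{\langle X_m\rangle}{L}=-2\pi|c|\sum_n\sum_{b=1}^{\min(n,m)}(\kappa_{|n-m|-1+2b}*\rho_n)(\lambda).\tag{12}$$

The Fourier transform of $\kappa_n$ is $e^{-n|ck|/2}$. Hence the matrix of kernels in (12) has the tridiagonal inverse $2\cosh(ck/2)\,\delta_{nm}-\delta_{n,m+1}-\delta_{n,m-1}$, as in the string-charge duality of [11].

Let $\mathcal L_m(\zeta)$ be the TDL of $\langle\Psi^{\dagger K}[X_m(\zeta),\Psi^K]\rangle$, and let $\mathcal L_0=0$. Equations (2) and (12) give

$$\boxed{\ \frac{d\rho_n(\lambda)}{dt}=-\frac{G}{2\pi|c|}\Big[\mathcal L_n(\zeta+\tfrac12)+\mathcal L_n(\zeta-\tfrac12)-\mathcal L_{n+1}(\zeta)-\mathcal L_{n-1}(\zeta)\Big]_{\zeta=\lambda/(ic)}\ }\tag{13}$$

The values on the right are boundary values from the region $0<|\mathrm{Re}\,\zeta|<1/2$. It remains to compute $\mathcal L_m$.

## III. Transfer matrices after a loss event

This Section is exact in finite volume and holds for both signs of $c$. We only require distinct roots with $z_{jk}\neq\pm1$ and an invertible Gaudin matrix.

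### A. Notations

We normalize the Gaudin matrix as

$$\mathcal G_{jk}=\delta_{jk}\Big(cL+\sum_l\frac{2}{1-z_{jl}^2}\Big)-\frac{2}{1-z_{jk}^2}.\tag{14}$$

For a set of indices $A$ with complement $\bar A$, let $z_A$ be the corresponding roots and $Q_A(\xi)=\prod_{j\in A}(\xi-z_j)$.

Let $\mathbf v(z)$ be a row of $R$ functions, and define the $R$-component vectors $\theta_j=\sum_k(\mathcal G^{-1})_{jk}\mathbf v(z_k)$. For a symmetric function $w$ of $R$ variables we define

$$\mathcal S[w\,|\,\mathbf v]=\sum_{j_1<\dots<j_R}s(z_A)\,w(z_A)\ \theta_{j_1}\wedge\dots\wedge\theta_{j_R},\qquad s(z_A)=\frac{\Delta(z_A)}{\prod_{j<k}(1-z_{jk}^2)}.\tag{15}$$

Here $A=\{j_1,\dots,j_R\}$, the product in $s$ runs over pairs in $A$, and the wedge product of $R$ vectors is their determinant. Sums of this type were introduced for local correlators in [12].

Finally, we put

$$\mathbf p_K=(1,z,\dots,z^{K-1}),\qquad \mathcal N_K=(-1)^{K(K-1)/2}c^K(K!)^2,$$

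$$f_+(\xi,w)=f(\xi,w),\qquad f_-(\xi,w)=f(w,\xi),\qquad h^\pm_\mu(z)=\frac{\pm1}{(\mu-z)(\mu\pm1-z)}.$$

### B. Action on the Bethe state

The wave function (4) gives $\Psi|\bar w\rangle=\sum_ja(w_j)f(w_j,\bar w_j)|\bar w_j\rangle$. We iterate this and use the identity $\sum_{P\in S_K}\prod_{j<k}f(w_{Pj},w_{Pk})=K!$ to obtain

$$\Psi^K|\bar z\rangle=K!\sum_{|A|=K}a(z_A)f(z_A,z_{\bar A})\,|z_{\bar A}\rangle.\tag{16}$$

Now apply $t(\bar\xi)$, with distinct points $\bar\xi$. By (5) the result is a combination of vectors $|\bar\mu,z_{\bar A}\rangle$, where $\bar\mu=\{\mu_1,\dots,\mu_p\}\subset\bar\xi$ and $|A|=K+p$. These vectors contain different plane waves, so they are independent for generic parameters.

To find the coefficient of one of them we use an ordering argument of the kind used in [13]. The transfer matrices commute, so we may apply $t(\mu_1),\dots,t(\mu_p)$ first. The operator applied last leaves its argument in the vector unless it acts diagonally. By induction, every $t(\xi)$ with $\xi\notin\bar\mu$ acts diagonally. Each $t(\mu_b)$ must insert $\mu_b$ and remove one of the $z_j$, because a removed $\mu$ cannot return.

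The coefficient is therefore

$$K!\,Y_{\bar\mu}(z_A)\,a(z_A)f(z_A,z_{\bar A})\prod_{\xi\notin\bar\mu}\ \sum_{\sigma=\pm}\Lambda_\sigma(\xi)\frac{f_\sigma(\xi,\bar\mu)}{f_\sigma(\xi,z_A)}.\tag{17}$$

The function $Y_{\bar\mu}$ follows from the second term of (5), once $d(z_j)$ is eliminated with the Bethe equations. It is given by $Y_\emptyset=1$ and

$$Y_{\bar\mu}(z_A)=\sum_{j\in A}\frac{Y_{\bar\mu_p}(z_{A\setminus j})}{z_j-\mu_p}\Big[f(z_{A\setminus j},z_j)f(z_j,\bar\mu_p)-f(z_j,z_{A\setminus j})f(\bar\mu_p,z_j)\Big].\tag{18}$$

By induction, $Y_{\bar\mu}$ is symmetric in $z_A$ and has at most simple poles at $z_j=z_k$. Symmetry excludes such poles, so its only poles are at $z_j=\mu_b$. In particular, it stays regular when some of the $\mu_b$ coincide.

### C. Mean values

The scalar product of $|\bar\mu,z_{\bar A}\rangle$ with $\langle\bar z|\Psi^{\dagger K}$ is computed in Appendix B. Each of its $\mu$-columns is linear in $\Lambda_\pm(\mu_b)$. Combining (B4) with (17), and expanding in the signs, we find

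$$\langle\Psi^{\dagger K}\,t(\bar\xi)\,\Psi^K\rangle=\sum_{\sigma}\mathcal W_\sigma\prod_{\xi\in\bar\xi}\Lambda_{\sigma(\xi)}(\xi).\tag{19}$$

The sum runs over all assignments of a sign $\sigma(\xi)$ to each point, and

$$\mathcal W_\sigma=\mathcal N_K\sum_{\bar\mu\subset\bar\xi}\frac{\prod_{\xi\notin\bar\mu}f_{\sigma(\xi)}(\xi,\bar\mu)}{\Delta(\bar\mu)}\ \mathcal S\!\left[\frac{Y_{\bar\mu}\,Q_A(\bar\mu)}{\prod_{\xi\notin\bar\mu}f_{\sigma(\xi)}(\xi,z_A)}\ \middle|\ h^{\sigma(\mu_1)}_{\mu_1},\dots,h^{\sigma(\mu_p)}_{\mu_p},\,\mathbf p_K\right].\tag{20}$$

For empty $\bar\xi$ this is the formula $g_K=\mathcal N_K\mathcal S[1|\mathbf p_K]$ of [12].

### D. Energy loss

The partial fraction expansions

$$\sum_j\frac{f(w_j,\bar w_j)}{w_j-\xi}=1-f(\xi,\bar w),\qquad \sum_j\frac{f(\bar w_j,w_j)}{w_j-\xi}=f(\bar w,\xi)-1\tag{21}$$

give $Y_\xi\,Q_A(\xi)=Q_A(\xi+1)+Q_A(\xi-1)-2Q_A(\xi)$.

Take a single transfer matrix, and let $\xi\to\infty$ in the half plane where $a$ dominates. The term $\bar\mu=\emptyset$ of (20) simply removes the rapidities $z_A$ from the eigenvalue. In the term $\bar\mu=\{\xi\}$, the weight behaves as $K(K+1)\xi^{K-1}$. Modulo $\mathbf p_K$, the column $h^+_\xi$ behaves as $(K+1)z^K\xi^{-K-2}$. This term is therefore $(K/c)\,g_{K+1}\,\xi^{-3}+O(\xi^{-4})$.

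The coefficient of $\xi^{-3}$ in $t(\xi)/a(\xi)$ is $-H/c^2$, plus terms containing only the particle number and the momentum. Hence

$$\langle\Psi^{\dagger K}[H,\Psi^K]\rangle=-\mathcal N_K\,\mathcal S\Big[\sum_{j\in A}\lambda_j^2\,\Big|\,\mathbf p_K\Big]-cK\,g_{K+1}.\tag{22}$$

The first term is the direct term of [4]. In the second term, the arXiv version of [4] has $2cK$ in place of $cK$.

The case $K=1$ decides between the two coefficients. With $V$ the interaction part of $H$, we have $\int dx\,\Psi^\dagger[H,\Psi]=-(H+V)$. The amplitude is thus $-\langle H\rangle/L-cg_2$, in agreement with (22).

## IV. Loss amplitudes of the charges

### A. Fusion

Suppose that $\bar\xi$ contains a point $\xi$ with sign $+$ and the point $\xi+1$ with sign $-$. Then this pair can be deleted without changing $\mathcal W_\sigma$. There are three cases in (20):

- If exactly one of the two points is in $\bar\mu$, the term contains the factor $f(\xi,\xi+1)=0$.
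- If both are in $\bar\mu$, the columns $h^+_\xi$ and $h^-_{\xi+1}=-h^+_\xi$ are proportional.
- If neither is in $\bar\mu$, the pair contributes $f(\xi,w)f(w,\xi+1)=1$ for every $w$.

The subtraction in (8) therefore acts on (19) exactly as it acts on the eigenvalues. For products of fused transfer matrices, (19) holds with the signs restricted to the patterns in (9).

In the TDL only one pattern survives for $\tau_m(\zeta)\bar\tau_m(\zeta+\epsilon)$, as we justify in Section V A. It has the sign $+$ on $u,\dots,v-1$ and the sign $-$ on $u+1+\epsilon,\dots,v+\epsilon$. We call its coefficient $\mathcal W_*$. Its contribution to the mean value of $\Psi^{\dagger K}[\tau_m\bar\tau_m,\Psi^K]$ is

$$\frac{Q(v)Q(u+\epsilon)}{Q(u)Q(v+\epsilon)}\,(\mathcal W_*-g_K).$$

We now show that $\mathcal W_*=g_K+\epsilon\,\mathcal L_m+O(\epsilon^2)$, and we compute $\mathcal L_m$. We use this symbol also for the finite volume coefficient.

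### B. Expansion in $\epsilon$

Because $f(\xi,\xi+1)=0$, the only subsets that contribute to $\mathcal W_*$ are

$$\bar\mu_{kl}=(u,\dots,u+k-1;\ v-l+1+\epsilon,\dots,v+\epsilon),\qquad 0\le k,l\le m.$$

The products in (20) telescope. With $(x)_k=x(x+1)\cdots(x+k-1)$ we get

$$\prod_{\xi\notin\bar\mu}f_\sigma(\xi,\bar\mu)=\binom mk\binom ml\frac{(-\epsilon)_k\,(-\epsilon)_l}{(k-m-\epsilon)_l\,(l-m-\epsilon)_k},\tag{23}$$

$$\frac{Q_A(\bar\mu)}{\prod_{\xi\notin\bar\mu}f_\sigma(\xi,z_A)}=Q_A(\bar\mu)\,\frac{Q_A(u+k)\,Q_A(v-l+\epsilon)}{Q_A(v)\,Q_A(u+\epsilon)}.\tag{24}$$

Let $h_b=h^+_{u+b}$. The columns are $h_0,\dots,h_{k-1}$, followed by $-h_{m-l},\dots,-h_{m-1}$ with $\zeta$ shifted to $\zeta+\epsilon$. Put $q=k+l-m$. There are four cases.

1. If $k=l=0$, then (24) equals $1-\epsilon\sum_{j\in A}\chi_m(z_j)+O(\epsilon^2)$.
2. If $l=0<k$, then (23) equals $\epsilon(-1)^{k-1}/k+O(\epsilon^2)$. The same holds with $k$ and $l$ exchanged.
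3. If $k,l\ge1$ and $q\le0$, then (23) is $O(\epsilon^2)$ and all other factors are regular. These terms do not contribute.
4. If $q\geq1$, then (23) tends to
$$(-1)^{k+l}\binom mk\binom ml\frac{(k-1)!\,(l-1)!}{(m-k)!\,(m-l)!\,[(q-1)!]^2}.$$
Here $q$ pairs of columns become proportional, so the determinant is $O(\epsilon^q)$. The factor $\Delta(\bar\mu)$ contains only $q-1$ factors equal to $\epsilon$. These terms are therefore of first order.

Collecting the first order terms, we obtain

$$\boxed{\ \mathcal L_m(\zeta)=-\mathcal N_K\,\mathcal S\Big[\sum_{j\in A}\chi_m(z_j)\,\Big|\,\mathbf p_K\Big]+\mathcal N_K\sum_{k,l}C_{kl}\ \mathcal S\big[w_{kl}\,\big|\,\mathbf h_{kl},\mathbf p_K\big]\ }\tag{25}$$

The sum runs over $(k,0)$ and $(0,l)$ with $1\le k,l\le m$, and over all $k,l\le m$ with $q\ge1$. With $\bar\mu_{kl}$ now taken at $\epsilon=0$, the weights are

$$w_{kl}=Y_{\bar\mu_{kl}}(z_A)\prod_{b=1}^kQ_A(u+b)\prod_{b=1}^lQ_A(v-b).\tag{26}$$

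The row $\mathbf h_{kl}$ is $(h_0,\dots,h_{k-1},h_{m-l},\dots,h_{m-1})$, with the second occurrence of any repeated $h_b$ replaced by $\partial_\zeta h_b$. The coefficients are

$$C_{k0}=\frac{(-1)^{k-1}}{k\,D_{k0}},\qquad C_{0l}=-\frac1{l\,D_{0l}},\qquad C_{kl}=\frac{(-1)^k}{kl\,D_{kl}}\left[\frac{m!}{(m-k)!\,(m-l)!\,(q-1)!}\right]^2,\tag{27}$$

where $D_{kl}$ is the product of the non-vanishing factors of $\Delta(\bar\mu_{kl})$.

Each sum in (25) involves at most $K+2m$ roots, independently of $N$.

## V. Thermodynamic limit and factorization

### A. Multiple integrals

The sums (15) cannot be replaced directly by integrals, because $s(z_A)$ has poles at $z_{jk}=\pm1$. These poles are approached exponentially closely within each string. They also occur between two strings with nearby centres.

We remove them using the equation $\mathcal G\theta=\mathbf v$. Its wedge product with $\theta_j$ eliminates the diagonal of $\mathcal G$ and gives

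$$\theta_j\wedge\sum_k\Big[\frac1{z_k-z_j-1}-\frac1{z_k-z_j+1}\Big]\theta_k=\theta_j\wedge\mathbf v(z_j).\tag{28}$$

Relations of this kind underlie the factorization of particular multiple integrals in [12,14]. In Appendix C we turn (28) into a terminating recursion that applies to every sum in (20) and (25). Its output is the exact identity

$$\mathcal S[w|\mathbf v]=\sum_{r=1}^R\ \sum_{j_1,\dots,j_r}\omega_r(z_{j_1},\dots,z_{j_r})\wedge\theta_{j_1}\wedge\dots\wedge\theta_{j_r}.\tag{29}$$

The kernel $\omega_r$ takes values in the $(R-r)$-th exterior power of $\mathbb C^R$. On each product of narrow strips around the lines $\mathrm{Re}\,z\in\frac12\mathbb Z$, it is a rational function without singularities. It is built from $w$ and $\mathbf v$ by residues and subtractions, and it depends on the state only through the maximal string length.

The limit of $\theta_j$ follows from the usual reduction of the Gaudin matrix to strings [15]. The entries of $\mathcal G$ between neighbouring members of a string are exponentially large, which forces $\theta_j$ to be constant along the string. These entries cancel when the rows belonging to one string are added. Using (7) in the resulting equation, we find on an $n$-string

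$$\theta_j\to\frac{\mathbf v_n^{\rm dr}(\lambda)}{2\pi cL\,\rho_n^t(\lambda)},\qquad \mathbf v_n^{\rm dr}+\sum_{n'}T_{nn'}*(\vartheta_{n'}\mathbf v_{n'}^{\rm dr})=\mathbf v_n,\qquad \mathbf v_n(\lambda)=\sum_{b=1}^n\mathbf v\big(z_{n,b}(\lambda)\big).$$

The kernels in (29) are regular and grow at most polynomially, so the sums converge to integrals:

$$\boxed{\ \mathcal S[w|\mathbf v]\to\sum_{r=1}^R\ \sum_{\{n_i,b_i\}}\int\prod_{i=1}^r\frac{d\lambda_i\,\vartheta_{n_i}(\lambda_i)}{2\pi c}\ \omega_r\big(\{z_{n_i,b_i}(\lambda_i)\}\big)\wedge\mathbf v^{\rm dr}_{n_1}(\lambda_1)\wedge\dots\wedge\mathbf v^{\rm dr}_{n_r}(\lambda_r)\ }\tag{30}$$

Equations (13), (25) and (30) give $d\rho_n/dt$ for every $n$ and $K$. The state enters through its filling fractions and the solutions of linear integral equations. Formula (30) also gives the TDL of $g_K$ and of the energy loss (22) in the attractive gas.

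We can now justify keeping only $\mathcal W_*$. Take the derivative (11) by Cauchy's formula on the circle $|\epsilon|=1/L$. On this circle the leading eigenvalue of $\tau_m\bar\tau_m$ is bounded. All sums $\mathcal S$ in (20) are bounded by (29), and their pre-factors have poles of finite order in $\epsilon$. Hence every $\mathcal W_\sigma$ grows at most as a power of $L$. By Appendix A, each discarded $\mathcal W_\sigma$ is multiplied by an exponentially small factor.

### B. Factorization

For $K=m=1$ the amplitude reduces to single integrals. Define the symmetric form

$$\{F,F'\}=c\sum_{j,k}F(z_j)(\mathcal G^{-1})_{jk}F'(z_k)\ \longrightarrow\ \sum_n\int\frac{d\lambda}{2\pi}\,\vartheta_n\,F_n\,(F')_n^{\rm dr}.$$

Let $y=z-\zeta$, $h=\chi_1=(y^2-\frac14)^{-1}$ and $h'=\partial_\zeta h$. Appendix D gives

$$\mathcal L_1=\frac53\{1,h\}+\frac23\{h,h\}-\frac43\{y,h'\}+\frac{2}{3c}\Big(\{1,h\}\{y,h'\}-\{1,h'\}\{y,h\}\Big).\tag{31}$$

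By (12), the integral of $\langle X_1\rangle$ over $\lambda$ is $-2\pi|c|$ times the number of strings. Formula (31) thus determines how the total number of strings changes, at any density.

### C. Break-up of a single bound state

For one $n$-string at rest, $\{F,F'\}=F_nF'_n/(nL)$. With $U=\zeta^2-n^2/4$, formula (31) becomes

$$L\,\mathcal L_1=-\frac nU-\frac{2n(n^2-1)}{3U^2}.$$

We integrate over $\lambda$ and divide by the event rate $Gn$. After the loss of one atom, the mean number of fragments is

$$1+\frac{n^2-4}{3n^3}.\tag{32}$$

This equals $0$ for $n=1$ and $1$ for $n=2$, as it must. For $n=3$ it predicts that the two remaining atoms are bound with probability $76/81$.

This value can be checked directly. In units with $|c|=2$, the remaining wave function is $e^{-|x_1|-|x_2|-|x_1-x_2|}$, with squared norm $3/8$. Its projection on the relative bound state is $e^{-2|X|}-\frac13e^{-6|X|}$, where $X$ is the centre of mass. The squared norm of the projection is $19/54$, and the ratio of the two norms is $76/81$.

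As a test with $K=2$, take the string $\bar z=(-1,0,1)$ and $m=1$. The mean value of $X_1$ after the loss is $\sum_j\chi_1(z_j)+\mathcal L_1/g_2$. By (25) it equals

$$\frac{\chi_1(1)+\chi_1(-1)}2-\frac{2}{(u+1)(u-1)^2}+\frac{2}{u(u+2)^2}=\frac{u-2}{(u-1)^2}-\frac{v+2}{(v+1)^2}.$$

The right side is the average of $\chi_1$ in the one-particle state $e^{-|c||x|}$, which is indeed the state left by the loss.

## VI. Discussion

We have expressed the loss rates of all string densities of the attractive Bose gas as finite sums of multiple integrals, for arbitrary $K$. This answers, for the attractive gas, the question of [4] about the full root distribution. The finite volume formula (19) holds for both signs of the coupling and contains the energy loss as a special case.

The main limitation is assumption 2 of Section II B. Losses create long strings and algebraic tails [3], so they do not preserve the class of states for which we took the TDL. The finite volume formulas remain valid for such states, but we have not proved that the limit (30) converges for them. This is needed to integrate (13) over finite times.

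The number of integrations grows with the string length, and we have factorized only the case $K=m=1$. By analogy with [12,14] we expect that all the amplitudes are polynomials in the forms $\{F,F'\}$, but we have no proof. Such a representation would be the natural starting point for a numerical study, which we have not attempted.

Formula (19) allows any number of transfer matrices. It should therefore also give the fluctuations of the charges in a loss event. It would be interesting to extend the method to dissipative Heisenberg chains, where the string-charge relations have the same form.

## Appendix A: Dominant terms

Define

$$E_l(y)=\prod_{b=1}^l\frac{\Lambda_-}{\Lambda_+}\Big(y+b-\frac{l+1}2\Big).$$

In $t_m(u)$, the ratio of the $l$-th term of (9) to the term $l=0$ is $E_l\big(u+\frac{l-1}2\big)$. Its argument has a negative real part. In $t_m(u+1)$, the ratios to the last term are $1/E_l\big(v-\frac{l-1}2\big)$, with arguments of positive real part.

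It is therefore enough to show that $\lim L^{-1}\log|E_l(y)|$ is nonzero and has the sign of $\mathrm{Re}\,y$, whenever $\mathrm{Re}\,y\notin\frac12\mathbb Z$.

Write $y=\eta+i\tau$ with $\tau$ fixed, and put

$$\phi(\eta)=\frac{|c|\eta^2}{2}-\lim\frac1L\log\big|Q(y-\tfrac12)\,Q(y+\tfrac12)\big|.$$

The function $\phi$ is even, because the strings are symmetric under $\mathrm{Re}\,z\to-\mathrm{Re}\,z$. From (6),

$$\lim\frac1L\log|E_l(y)|=\phi(\eta+l/2)-\phi(\eta-l/2).\tag{A1}$$

First let $0<\eta<1/2$. The function $E_l$ is the counting function of the $l$-strings: by (7), $L^{-1}\partial_y\log E_l\to2\pi|c|\,\rho_l^t(icy)$. The standard decoupled form of (7) is [5]

$$\rho_l^t=\mathsf s*(\rho^h_{l-1}+\rho^h_{l+1}),\qquad \mathsf s(\lambda)=\frac1{2|c|\cosh(\pi\lambda/c)},\qquad\rho_0^h=0.$$

The real part of $\mathsf s$ is positive for $|\mathrm{Im}\,\lambda|<|c|/2$. The hole densities are non-negative, and $\rho^h_{l+1}$ does not vanish identically. Hence $\mathrm{Re}\,\rho_l^t>0$ in this strip. Since $|E_l|=1$ at $\eta=0$, integration over $\eta$ gives

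$$\phi(l/2+\eta)>\phi(l/2-\eta)\qquad\text{for all } l\ge1,\quad 0<\eta<1/2.\tag{A2}$$

For general $\eta\notin\frac12\mathbb Z$, consider the set $\{|\eta+l/2+j|:j\in\mathbb Z\}$. Neighbouring points of this set are mirror images in a positive multiple of $1/2$, at a distance less than $1/2$ from it. By (A2), $\phi$ increases strictly along the set. Both $|\eta+l/2|$ and $|\eta-l/2|$ belong to it, so (A1) has the sign of $\eta$.

## Appendix B: Scalar products

Slavnov's formula [16] states that, for an eigenstate $\bar z$ and any set $\bar w$ of $N$ rapidities,

$$\langle\bar z|\bar w\rangle=\gamma\,\frac{\det\mathcal C_j(w_k)}{\Delta(\bar w)},\qquad \mathcal C_j(w)=Q(w)\sum_{\sigma=\pm}\Lambda_\sigma(w)\,h^\sigma_w(z_j),\tag{B1}$$

where $\gamma$ does not depend on $\bar w$. The Bethe equations give

$$\mathcal C_j(z_k)=a(z_k)\,Q(z_k+1)\,\mathcal G_{jk}.\tag{B2}$$

We insert the field operators by a limit, as in [4,12,17]. Send $w_1,\dots,w_K$ to infinity with fixed distinct ratios, in the half plane $\mathrm{Re}(cw)>0$. In (4), all factors $f$ involving these rapidities tend to 1, and $cw\,e^{-cwx}$ tends to a delta function at $x=0$. Thus, in scalar products with a Bethe state,

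$$\prod_{b=1}^K\frac{cw_b}{a(w_b)}\ |w_1,\dots,w_K,\bar w'\rangle\to\Psi^{\dagger K}|\bar w'\rangle.$$

In this limit the $\Lambda_-$ terms of the first $K$ columns are negligible. The coefficient of $w^{-l-2}$ in $h^+_w(z)$ is $(l+1)z^l$ plus lower powers of $z$. To leading order, these columns may therefore be replaced by $\mathbf p_K$, with the overall factor

$$K!\,\det\big[w_b^{-l-2}\big]\prod_b a(w_b)\,w_b^N,\qquad l=0,\dots,K-1.$$

All powers of the $w_b$ cancel against $\Delta(\bar w)$, and we obtain

$$\langle\bar z|\Psi^{\dagger K}|\bar w'\rangle=\gamma\,c^KK!\,(-1)^{K(K-1)/2+K(N-K)}\ \frac{\det[\mathbf p_K,\mathcal C(w'_1),\dots,\mathcal C(w'_{N-K})]}{\Delta(\bar w')}.\tag{B3}$$

Now put $\bar w'=(\bar\mu,z_{\bar A})$, with the indices in $A$ ordered first, and divide by the norm. By (B2), the columns belonging to $\bar A$ are columns of $\mathcal G$. The ratio of the two determinants is then a minor on the rows $A$, with $\mathcal G^{-1}$ applied to the remaining columns.

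After multiplication by $a(z_A)f(z_A,z_{\bar A})$, all factors connecting $A$ with $\bar A$ cancel. A sign $(-1)^{Kp}$ remains, which we absorb by moving the $\mu$-columns to the front. The result is

$$a(z_A)f(z_A,z_{\bar A})\,\frac{\langle\bar z|\Psi^{\dagger K}|\bar\mu,z_{\bar A}\rangle}{\langle\bar z|\bar z\rangle}=\frac{\mathcal N_K}{K!}\,\frac{s(z_A)\,Q_A(\bar\mu)}{\Delta(\bar\mu)}\ \bigwedge_{j\in A}\theta_j.\tag{B4}$$

Here $\theta$ is built from the row whose entries are $\sum_\sigma\Lambda_\sigma(\mu_b)h^\sigma_{\mu_b}$ for $b=1,\dots,p$, followed by $\mathbf p_K$.

## Appendix C: Removal of the poles

The roots lie in finitely many strips $\Sigma_\nu=\{|\mathrm{Re}\,z-\nu|\le\delta\}$, with $\nu\in\frac12\mathbb Z$. We choose $\delta<1/4$ so small that the strips avoid the poles of $w$ and $\mathbf v$. This is possible because these poles lie at $u+\mathbb Z$ and $u+\epsilon+\mathbb Z$.

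Call an expression *admissible* if it has the form

$$\sum_{z_{j_1}\in\Sigma_{\nu_1},\,\dots,\,z_{j_r}\in\Sigma_{\nu_r}}\omega(z_{j_1},\dots,z_{j_r})\wedge\theta_{j_1}\wedge\dots\wedge\theta_{j_r},$$

where $\omega$ is rational, and its only singularities in the product of the strips are simple poles at which two variables differ by 1. Its *height* is the largest $\nu$ for which a variable in $\Sigma_\nu$ has a pole with a variable in $\Sigma_{\nu-1}$.

Splitting each summation in (15) into strips writes $\mathcal S$ as a finite sum of admissible expressions, with $\omega=sw/R!$. The following two steps lower the height $\nu$ of any such expression.

**Step 1: partial fractions.** Denote the variables in $\Sigma_\nu$ by $\alpha_i$, and those in $\Sigma_{\nu-1}$ by $\beta_b$. We antisymmetrize $\omega$ in each group, which does not change the sum. Then

$$\omega=\frac{\Delta(\bar\alpha)\,\Delta(\bar\beta)\,\tilde\omega}{\prod_{i,b}(\alpha_i-\beta_b-1)},$$

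where $\tilde\omega$ has no poles involving the $\alpha_i$ inside the strips.

Let $\mathsf R_{ib}$ take the residue at $\alpha_i=\beta_b+1$, and let $\mathsf P_i=1-\sum_b(\alpha_i-\beta_b-1)^{-1}\mathsf R_{ib}$. Expand the identity

$$\omega=\prod_i\Big(\mathsf P_i+\sum_b\frac{\mathsf R_{ib}}{\alpha_i-\beta_b-1}\Big)\omega.\tag{C1}$$

Terms with two residues at the same $b$ vanish because of $\Delta(\bar\alpha)$. Each remaining term therefore pairs some of the $\alpha_i$ with distinct $\beta_b$.

The residues produce denominators $\beta_b-\beta_{b'}$, and all of these cancel. If only one of $\beta_b,\beta_{b'}$ is paired, the denominator occurs once and is cancelled by $\Delta(\bar\beta)$. If both are paired, it occurs twice, and the second copy is cancelled by $\Delta(\bar\alpha)$.

For an unpaired $\alpha_i$, the operator $\mathsf P_i$ takes the divided difference of the numerator at the points $\alpha_i,\beta_1+1,\beta_2+1,\dots$. This is a regular function. Thus each paired $\alpha_i$ now occurs only through its factor $(\alpha_i-\beta_b-1)^{-1}$, and no other pole of height $\nu$ is left.

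**Step 2: summation.** We sum over each paired $\alpha_i$. The vector $\theta_j$ of its partner $\beta_b=z_j$ is present in the wedge product, so (28) allows the replacement

$$\sum_{z_k\in\Sigma_\nu}\frac{\theta_k}{z_k-\beta_b-1}\ \longrightarrow\ \mathbf v(\beta_b)+\sum_{k}\frac{\theta_k}{z_k-\beta_b+1}-\sum_{z_k\notin\Sigma_\nu}\frac{\theta_k}{z_k-\beta_b-1}.\tag{C2}$$

The only singularity on the right is a simple pole between $\beta_b$ and the new variable, when the latter lies in $\Sigma_{\nu-2}$.

The result is a finite sum of admissible expressions of lower height, with no more variables than before. The number of strips is finite, so after finitely many repetitions no pole remains. This proves (29) and defines the kernels $\omega_r$. Their remaining denominators are linear forms bounded away from zero on the strips, so the kernels grow at most polynomially.

## Appendix D: Factorization

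Let $K=m=1$, so that $v=u+1$. From (18) and (21),

$$w_{10}=\frac{2Q_A(v)}{Q_A(u)},\qquad w_{01}=\frac{2Q_A(u)}{Q_A(v)},\qquad w_{11}=4\big[Q_A(v)-Q_A(u)\big]=4e_2+1,$$

where $e_2=y_1y_2+y_1y_3+y_2y_3$. Formula (25) becomes

$$\mathcal L_1/c=-\mathcal S[h|1]+\mathcal S[w_{10}-w_{01}\,|\,h,1]-\mathcal S[4e_2+1\,|\,h,h',1].\tag{D1}$$

For functions $A,B$ of one variable, write $\theta^A=\mathcal G^{-1}A$, $(A,B)=\{A,B\}/c$ and $[A,B]_{jk}=\theta^A_j\theta^B_k-\theta^B_j\theta^A_k$. Equation (28) implies, for any function $F$,

$$\sum_{j<k}\frac{F(z_k)-F(z_j)}{1-z_{jk}^2}\,[A,B]_{jk}=\frac12\big[(FB,A)-(FA,B)\big].\tag{D2}$$

For the triple sum we use the identity

$$s\cdot(4e_2+1)=\sum_{P\in S_3}\mathrm{sgn}(P)\,\frac{(1-4y_{P2}^2)(y_{P3}-y_{P2})}{\big(1-(y_{P1}-y_{P2})^2\big)\big(1-(y_{P2}-y_{P3})^2\big)}.$$

After clearing denominators, it follows from the cyclic sums $\sum y_{31}^3=3\Delta$, $\sum y_2^2y_{31}=-\Delta$ and $\sum y_2^2y_{31}^3=\Delta e_2$, where $y_{31}=y_3-y_1$.

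The variable $y_{P1}$ occurs in a single factor, so it can be summed with (28). Using $1-4y^2=-4/h$ and expanding the determinant, the last term of (D1) becomes

$$\sum_{j<k}\frac{y_k-y_j}{1-z_{jk}^2}\Big\{-4[h',1]+2\Big(\frac{h'_j}{h_j}+\frac{h'_k}{h_k}\Big)[h,1]-2\Big(\frac1{h_j}+\frac1{h_k}\Big)[h,h']\Big\}_{jk}.$$

We add the second term of (D1) and treat the three brackets separately.

- For $[h',1]$, apply (D2) with $F=-4y$. This gives $2(yh',1)-2(y,h')$.
- The coefficients of $[h,1]$ add up to $2/Q_A(u)-2/Q_A(v)$. Applying (D2) with $F=2h$ gives $(h,h)-(h^2,1)$.
- For $[h,h']$, the numerator equals $F(y_k)-F(y_j)+\frac23(y_k-y_j)(1-z_{jk}^2)$, with $F=-4y/(3h)$. This gives
$$-\tfrac43(1,h)-\tfrac13(h,h)+\tfrac23(y,h')+\tfrac23\big[(1,h)(y,h')-(1,h')(y,h)\big].$$

Adding the direct term $-(h,1)$ and using $2yh'=4h+h^2$ yields (31).
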